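\documentclass[12pt]{amsart}
\usepackage{a4wide,times,mathtools,amssymb,bm,hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\RRR{\mathcal R}
\def\KKK{\mathcal K}
\def\TTT{\mathcal T}
\def\Wait{\mathsf W}
\def\O{\mathcal O}
\def\proba{\mathbb P}
\def\esper{\mathbb E}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cut}{cut}
\newcommand{\op}[1]{\langle #1\rangle}

\title[Finitely based classes without limits]{Random permutations in finitely based classes:\\ no logical limit law and no permuton limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large uniform random permutations in a family of classes, each defined by finitely many forbidden patterns. We first prove that the probability that the last entry belongs to an occurrence of $321$ is asymptotically a non-constant periodic function of $\log n$. This disproves the conjecture of Braunfeld and Kukla that every proper permutation class has a first-order limit law. We then show that these random permutations have no permuton limit, and that the counting sequences of the classes oscillate as well. One of our examples needs only forbidden patterns of size at most $8$.

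The proofs encode permutations by forests of logarithmic height, which we count with the symbolic method.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A \emph{permutation class} is a set of permutations closed under taking patterns. It is \emph{proper} if it omits some permutation. It is \emph{finitely based} if it is the set $\Av(B)$ of permutations avoiding a finite set $B$ of patterns. There are two common ways to express that a uniform random permutation of size $n$ in a class stabilizes as $n$ grows.

The first comes from logic. View a permutation as a finite set with two total orders, $<_P$ for positions and $<_V$ for values \cite{ABF}. A class has a \emph{first-order limit law} if the probability of every first-order sentence in this language converges. The class of all permutations has no such law \cite{FoyWoods}. Braunfeld and Kukla \cite{BK} proved one for layered permutations, and conjectured that
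\begin{center}
\emph{every proper permutation class has a first-order limit law.}
\end{center}
The conjecture has been confirmed for $\Av(231)$ by Albert, Bouvel, F\'eray and Noy \cite{ABFN}, and for $\Av(321)$ by \"Ozdemir \cite{Ozdemir}. We refer to Markstr\"om and R\"aty \cite{MR} for its history and for recent work on small classes.

The second is convergence of the rescaled diagram to a \emph{permuton} \cite{HKMRS,BFW}. It is known for separable permutations \cite{Separable}, for many substitution-closed classes \cite{Universal}, and for many classes with a finite specification \cite{Specification}.

We show that both kinds of convergence can fail in a finitely based class. We are not aware of an earlier finitely based example for either of them. Finitely based classes are known to be capable of wild enumerative behavior: Garrabrant and Pak \cite{GP} found one whose counting sequence is not P-recursive (see also \cite{Vatter}). Their argument concerns parities of the counting sequence, and does not describe typical permutations.

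\subsection{Main results}

An \emph{obstruction} in a permutation $\pi$ is an occurrence of one of the patterns
\[4123,\qquad 4231,\qquad 4312,\qquad 32541.\]
Its second entry from the left is called its \emph{pivot}. Let $\cut(\pi)$ be the position of the rightmost pivot of $\pi$, with $\cut(\pi)=0$ if there is no obstruction.

\begin{definition}
For a class $\RRR$, we let $\KKK=\KKK(\RRR)$ be the set of permutations $\pi$ whose first $\cut(\pi)$ entries form a pattern in $\RRR$.
\end{definition}

Throughout the paper, $\RRR$ is a finitely based class with the following property. The number $r_k$ of its permutations of size $k$ that do not end with their maximum satisfies
\begin{equation}\label{eq:hyp}
r_k\sim c\,k^{\alpha}\gamma^k \qquad\text{for some } c>0,\ \alpha\in\mathbb R,\ \gamma\ge4.
\end{equation}
This holds for $\Av(321)$ with $\gamma=4$, and for separable permutations with $\gamma=3+2\sqrt2$. Indeed, in both cases $r_k$ is the difference of two consecutive Catalan or Schr\"oder numbers, and $\alpha=-3/2$.

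The set $\KKK$ is a proper finitely based class (\cref{lem:class}). For $\RRR=\Av(321)$, it is defined by forbidden patterns of size at most $8$. Let $\KKK_n$ be the set of its elements of size $n$, and let $\bm\sigma_n$ be uniform in $\KKK_n$. We set $\omega=2\log(\gamma-1)$.

Our first result concerns the sentence
\[\varphi:\quad \exists x\,\exists y\,\exists z\ \big(x<_Py<_Pz\ \wedge\ z<_Vy<_Vx\ \wedge\ \neg\exists t\ z<_Pt\big),\]
which says that the last entry belongs to an occurrence of $321$.

\begin{theorem}\label{th:logic}
There is a non-constant continuous $\omega$-periodic function $\Psi$ such that
\[\proba(\bm\sigma_n\text{ satisfies }\varphi)=\Psi(\log n)+o(1).\]
In particular, $\KKK$ has no first-order limit law, and the conjecture of Braunfeld and Kukla is false, even for finitely based classes.
\end{theorem}

The sentence $\varphi$ looks at a corner of the diagram. The oscillation is also present at the macroscopic scale.

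\begin{theorem}\label{th:permuton}
The random permuton associated with $\bm\sigma_n$ does not converge in distribution.
\end{theorem}

Convergence in distribution of these permutons is equivalent to convergence of all expected pattern densities \cite{Universal}. Hence the expected density of some pattern in $\bm\sigma_n$ has no limit.

Our last result is enumerative.

\begin{theorem}\label{th:count}
Set $m=(\gamma-1)^{-2}$ and $\theta=\log(1+m)/\omega$. There is a positive, non-constant, continuous $\omega$-periodic function $\Phi$ such that
\[|\KKK_n|\sim\Phi(\log n)\ n^{\alpha+1+\theta}\Big(\frac{\gamma^2}{\gamma-1}\Big)^n.\]
\end{theorem}

For $\RRR=\Av(321)$, this reads $|\KKK_n|\sim\Phi(\log n)\,n^{\log_9(10)-3/2}\,(16/3)^n$.

\begin{remark}
Our classes have several forbidden patterns. We do not settle the conjecture for classes defined by a single one.
\end{remark}

\subsection{Proof strategy}

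Our method resembles that used by Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot for random cographs \cite{Cographs}. One encodes the objects by trees, and cuts a tree with marked elements into independent pieces, so that its series is a product. The expectation of a statistic is then a quotient of two coefficients.

In \cite{Cographs} the trees are critical, and information about the length of a branch, such as its parity, is lost in the limit. Our class exhibits the opposite situation. To the right of the cut, a permutation of $\KKK$ is encoded by a forest. The large growth rate of $\RRR$ forces this forest to be subcritical and to have a linear number of roots. Its generations thus shrink by a factor $m$ at each step, and the number of generations is $(\log n)/\omega+\O(1)$. Each generation is a decreasing subsequence, so the last one can be seen by a first-order sentence. The law of its size depends on the fractional part of $(\log n)/\omega$. Moreover, each generation carries one extra piece, of weight about $1+m$. This transmits the oscillation to the counting sequence, and to the macroscopic sizes of the first two generations.

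Several other ingredients are not new. Our waiting lists are the containers of Albert, Homberger, Pantone, Shar and Vatter \cite{AHPSV}, who studied $\Av(4123,4231,4312)$ in this way. The finite basis argument is a variant of Atkinson's for juxtapositions \cite{Atkinson}. Counting trees by height through the iteration of a M\"obius map goes back to \cite{BKR}. The oscillation is of the same nature as that of the probability of a tie for the maximum of geometric variables \cite{ESS}, and the function describing it is a harmonic sum in the sense of \cite{FGD}.

\subsection{Outline of the paper}

\cref{sec:encoding} presents the encoding, and \cref{sec:enumeration} computes the associated series. Their asymptotic analysis is carried out in \cref{sec:asymptotics}. The three theorems are proved in \cref{sec:proofs}.

\section{Waiting lists, paths and cuts}\label{sec:encoding}

\subsection{Terminology and notation for permutations}

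A \emph{record} is an entry larger than all entries to its left. We write $\delta_a=a\cdots21$. The permutation $\delta_a\oplus\delta_b$ consists of a decreasing \emph{first layer} of size $a$, followed by a decreasing \emph{second layer} of $b$ larger entries. Such permutations, with $a,b\ge0$, are called \emph{two-layered}. They are exactly those avoiding $123$, $231$ and $312$. A non-empty decreasing permutation is regarded as a first layer. We let $\TTT$ be the class of permutations without obstruction.

\begin{lemma}\label{lem:class}
If $\RRR=\Av(B)$, where $B$ is non-empty and its elements have size at most $d$, then $\KKK$ is a proper class defined by forbidden patterns of size at most $d+5$.
\end{lemma}

\begin{proof}
A permutation lies outside $\KKK$ if and only if it has an occurrence of an element of $B$ located weakly to the left of the pivot of an obstruction. Such a configuration involves at most $d+5$ entries, and persists when entries are added. Finally, $\beta\oplus4123\notin\KKK$ for $\beta\in B$.
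\end{proof}

\subsection{Waiting lists and paths}

The \emph{waiting list} $\Wait_j$ of $\pi$ at time $j$ is the subsequence of the entries that have position greater than $j$ and value less than $\max(\pi(1),\dots,\pi(j))$. By convention, $\Wait_0$ is empty.

We describe its evolution by a path in a weighted graph. This graph has \emph{open} states $\op a$ for $a\ge0$, and \emph{closed} states $(a,b)$ for $a\ge1$, $b\ge0$. We also write $(0,b)$ for the open state $\op b$. The \emph{size} of $(a,b)$ is $a+b$. The steps are the following.
\[
\begin{array}{l|l|l|l}
\text{from}&\text{to}&\text{range}&\text{weight}\\\hline
(a,b),\ a\ge1&(a-1,b)&&1\\
&(a,b+i)&i\ge0&z^{1+i}\\\hline
\op a,\ a\ge1&(a-1,0)&&1\\
&\op{a+i}&i\ge0&z^{1+i}\\
&(a+i,i')&i\ge0,\ i'\ge1&z^{1+i+i'}\\\hline
\op0&\op i&i\ge0&z^{1+i}\\
&(i,i')&i,i'\ge1&z^{1+i+i'}
\end{array}
\]
Steps of weight $1$ are called \emph{removals}, and the others \emph{record steps}. The weight of a path is the product of the weights of its steps.

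\begin{proposition}\label{prop:encoding}
Let $k\ge1$. The permutations $\pi$ of size $n\ge k$ with $\cut(\pi)\le k$ are in bijection with the following data:
\begin{itemize}
\item the pattern of $\pi(1)\cdots\pi(k)$, which is an arbitrary permutation of size $k$;
\item the size $N\ge0$ of $\Wait_k$ and its set of values, an arbitrary $N$-subset of $\{1,\dots,k+N-1\}$;
\item an initial state, which is $\op N$ if $\Wait_k$ is decreasing, and $(a,b)$ if it has pattern $\delta_a\oplus\delta_b$ with $a,b\ge1$;
\item a path of weight $z^{n-k-N}$ from this state to $\op0$.
\end{itemize}
Likewise, the permutations of size $n$ in $\TTT$ are in bijection with the paths of weight $z^n$ from $\op0$ to $\op0$.
\end{proposition}

\begin{proof}
First consider an arbitrary permutation. If $\pi(j+1)$ is not a record, it is the first entry of $\Wait_j$, and $\Wait_{j+1}$ is obtained by removing it. If $\pi(j+1)$ is a record, the values strictly between it and the previous record are inserted in the list. They are larger than all entries already there. Conversely, any finite sequence of removals and such insertions that ends with an empty list comes from a unique permutation. Indeed, it determines successively all values and the order in which they leave the list.

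We now impose that there is no pivot to the right of position $k$, where $k\ge0$. For the three patterns of size $4$, this means exactly that no $\Wait_j$ with $j\ge k$ contains $123$, $231$ or $312$. Assume that this holds, so that all these lists are two-layered.

We claim that an entry $x$ at position $p>k$ is the pivot of a $32541$ if and only if $x$ is not a record and, after time $p$, some entry $y$ is inserted to the left of an entry $t<x$ of $\Wait_p$. If this happens, take the largest entry before $x$, then $x$, the record that inserts $y$, then $y$ and $t$. These five entries form a $32541$. Conversely, let $x,y,t$ be the second, fourth and fifth entries of a $32541$. Then $x,t\in\Wait_{p-1}$. Also $y\notin\Wait_{p-1}$, since $xyt$ is a $231$. So $y$ is inserted later, to the left of $t$, which proves the claim.

The entries $t<x$ of $\Wait_p$ are the remaining entries of the layer of $x$. Thus the pattern $32541$ imposes the following rule: a layer that has lost an entry after time $k$ receives no new entry. Independently of this rule, a first layer cannot receive a new entry when the second layer is non-empty.

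Encode $\delta_a\oplus\delta_b$ by the closed state $(a,b)$ if the first layer is non-empty and cannot receive entries, for one of these two reasons. Otherwise the list is some $\delta_a$, and we encode it by $\op a$. From a closed state, new entries must be placed, in decreasing order, at the start of the second layer. From an open state, the lowest new entries may join the first layer, and the others form the second layer. When the first layer is exhausted, the second one has not lost any entry, so the new state is open. These are exactly the steps of the table, and $z$ marks the records and the inserted entries.
\end{proof}

\subsection{Regular pairs}

A \emph{pair} of size $n$ is a couple $(\pi,k)$, where $\pi$ has size $n$, $\cut(\pi)\le k\le n$, $k\ge1$, the pattern of $\pi(1)\cdots\pi(k)$ is in $\RRR$, and $\pi(k)$ is not a record. In that case $\pi\in\KKK$. A pair is \emph{regular} if $\Wait_k$ has two non-empty layers.

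\begin{lemma}\label{lem:regular}
If $\pi\in\KKK\setminus\TTT$, then $(\pi,\cut(\pi))$ is a pair. If $(\pi,k)$ is a regular pair and $k\ne\cut(\pi)$, then the value $\pi(k)$ lies between the two layers of $\Wait_k$.
\end{lemma}

\begin{proof}
The first statement holds because a pivot is never a record. For the second, $\Wait_{k-1}$ is $\pi(k)$ followed by $\Wait_k$. If $\pi(k)$ does not lie between the layers, then $\Wait_{k-1}$ is not two-layered. It contains $123$, $231$ or $312$, and the occurrence must start with $\pi(k)$. So $\pi(k)$ is a pivot, and $k=\cut(\pi)$.
\end{proof}

\begin{lemma}\label{lem:last}
Let $(\pi,k)$ be a regular pair of size $n$ such that $\pi(n)\notin\Wait_k$. Then $\varphi$ fails for $\pi$ if and only if the last step of the associated path starts from an open state.
\end{lemma}

\begin{proof}
The sentence $\varphi$ holds if and only if some non-record $x$ is larger than $\pi(n)$.

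If the last step starts from a closed state, that state is $(1,0)$. The layer of $\pi(n)$ has then lost an entry, which is such an $x$.

Conversely, let such an $x$ be at position $p$. Both $x$ and $\pi(n)$ are in $\Wait_{p-1}$, and $p>k$ since $\pi(n)\notin\Wait_k$. They form an inversion, so they are in the same layer. After the removal of $x$, the state remains closed until $\pi(n)$ is removed.
\end{proof}

\section{Enumeration of paths}\label{sec:enumeration}

For a state $(a,b)$ with $a,b\ge0$, we consider the following series:
\begin{itemize}
\item $f(a,b)$ counts the paths from $(a,b)$ to $\op0$;
\item $e(a,b)$ counts those that stop at their first visit to $\op0$;
\item $f^\circ(a,b)$ and $e^\circ(a,b)$ count the corresponding non-empty paths whose last step starts from an open state.
\end{itemize}
Put $T=f(0,0)$ and $T^\circ=f^\circ(0,0)$. Cutting a path at its first visit to $\op0$ gives
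\begin{equation}\label{eq:f}
f(a,b)=e(a,b)\,T,\qquad f^\circ(a,b)=e^\circ(a,b)+e(a,b)\,T^\circ.
\end{equation}

\begin{lemma}\label{lem:converge}
All these series converge at $z=1/5$. In particular, $\TTT$ has $\O(5^n)$ elements of size $n$.
\end{lemma}

\begin{proof}
Take $z=1/5$ and $V(a,b)=(3/2)^a2^b$. For each state, sum the weight of a step times the value of $V$ at its end, over all steps leaving that state.
\begin{itemize}
\item From a closed state we get $(\frac23+\frac13)V(a,b)=V(a,b)$.
\item From $\op a$ with $a\ge1$ we get $\frac13\,2^a+(\frac23+\frac4{21})(3/2)^a$. This is at most $2^a$, because $(3/4)^a\le7/9$.
\item From $\op0$ we get $\frac13+\frac2{35}<1$.
\end{itemize}
By induction on the number of steps, the first two items give $e(a,b)\le V(a,b)$. By the third item, the first returns to $\op0$ have total weight less than $1$. Hence $T$ is finite, and we conclude with \eqref{eq:f}.
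\end{proof}

\subsection{Decomposition of a generation}

Let $u=(u_b)_{b\ge0}$ be a sequence of series. We define two linear operators.
\begin{itemize}
\item $Pu(a,b)$ counts the paths from $(a,b)$ stopped at their first open state $\op{b'}$, with an extra weight $u_{b'}$. In particular, $Pu(0,b)=u_b$.
\item For $a\ge1$, $Mu(a)$ counts the paths from $\op a$ stopped at the first removal that leads to an open state $\op{b'}$, with an extra weight $u_{b'}$.
\end{itemize}
In both cases, the path stops when the current first layer is exhausted. Set
\[g(w)=\frac1{1-\frac z{1-zw}}=\frac{1-zw}{1-z-zw},\qquad
\kappa(w)=g(g(w))\left(\frac1{g(w)}+\frac{z^2w}{(1-zg(w))(1-zw)}\right).\]

\begin{lemma}\label{lem:pieces}
If $u_b=w^b$ for all $b\ge0$, then $Pu(a,b)=g(w)^aw^b$ and $Mu(a)=\kappa(w)\,g(w)^a$.
\end{lemma}

\begin{proof}
A path counted by $Pu(a,b)$ splits into $a$ independent pieces. Each is a sequence of record steps followed by a removal. A record step, together with the entries it inserts, contributes $z/(1-zw)$, so each piece contributes $g(w)$. The $b$ entries initially in the second layer contribute $w^b$.

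A path counted by $Mu(a)$ has one more piece at its beginning. By the first formula, each entry of the first layer will have weight $g(w)$. The steps $\op{a'}\to\op{a'+i}$ therefore contribute $z/(1-zg(w))$ each, and a sequence of them contributes $g(g(w))$. The next step is of one of two types. A removal cancels one factor $g(w)$. A step to some $(a'+i,i')$ with $i'\ge1$ contributes $\frac z{1-zg(w)}\cdot\frac{zw}{1-zw}$.
\end{proof}

Declare the entries inserted during one of the $a$ pieces to be the children of the entry removed at its end. The layers then become the generations of a forest, and the iterates of $g$ count its trees by height. The factor $\kappa$ accounts for the extra piece in each generation.

The fixed points of $g$ are the Catalan series $C=1+zC^2$ and $\widetilde C=1/(zC)$. Using $1-zC=1/C$, we find
\begin{equation}\label{eq:m}
m:=g'(C)=z^2C^4=(C-1)^2,\qquad \kappa(C)=1+m.
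\end{equation}
Here $m$ is a function of $z$. It will specialize to the constant of \cref{th:count}.

\subsection{Explicit formulas}

For a new variable $v$, let $v_0=v$, $v_{h+1}=g(v_h)$ and $p_h(v)=\prod_{i<h}\kappa(v_i)$. Define
\begin{align*}
U_v(a,b)&=\sum_{h\ge0}p_h(v)\big(C^{a+b}-v_{h+1}^a\,v_h^b\big),\\
D(v)&=1-\sum_{h\ge0}p_h(v)\big(1+m-\kappa(v_h)\big).
\end{align*}
These sums converge as formal series, because of the identity
\[g(w)-g(w')=\frac{z^2(w-w')}{(1-z-zw)(1-z-zw')}.\]
They also define analytic functions for $|z|<1/5$ and $|v|<1$. Indeed, for such $z$, the map $g$ sends the disk $|w|\le C(1/5)$ into itself, with Lipschitz constant at most $m(1/5)<1/6$. Thus $C-v_h=\O(6^{-h})$ and $p_h(v)=\O((7/6)^h)$.

\begin{theorem}\label{th:formula}
For all $a,b\ge0$, we have
\begin{align*}
e(a,b)&=C^{a+b}+\frac m{D(0)}\,U_0(a,b),\\
e^\circ(a,b)&=\frac1{1-z}\left(\frac{D'(0)}{D(0)}\,U_0(a,b)-\partial_vU_v(a,b)\big|_{v=0}\right).
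\end{align*}
Moreover, $D(0)>0$ for $0\le z<1/5$.
\end{theorem}

\begin{proof}
Write $e_b=e(0,b)$ and $e^\circ_b=e^\circ(0,b)$. We have $e(a,b)=Pe(a,b)$ and $e^\circ(a,b)=Pe^\circ(a,b)$. Cutting a path at the end of its first generation gives, for $a\ge1$,
\begin{equation}\label{eq:system}
e_0=1,\quad e_a=Me(a);\qquad\quad e^\circ_0=0,\quad e^\circ_a=Me^\circ(a)+\frac{\bm1_{a=1}}{1-z}.
\end{equation}
The last term counts the paths that loop at $\op1$ and then go to $\op0$. The coefficient of $u_b$ in $Mu(a)$ is divisible by $z^b$. So each of the two systems has a unique solution in formal series.

Let $u^v$ be the sequence $u^v_b=U_v(0,b)$. Then $u^v_0=0$, and $Pu^v=U_v$ by \cref{lem:pieces}. The same lemma gives, for $a\ge1$,
\begin{align*}
Mu^v(a)&=\sum_{h\ge0}p_h(v)\big((1+m)C^a-\kappa(v_h)v_{h+1}^a\big)\\
&=\sum_{h\ge0}p_{h+1}(v)\big(C^a-v_{h+1}^a\big)+(1-D(v))\,C^a.
\end{align*}
The last sum equals $u^v_a-(C^a-v^a)$. Hence
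\[u^v_a-Mu^v(a)=D(v)\,C^a-v^a.\]
At $v=0$, the right-hand side is $D(0)C^a$, and its derivative in $v$ is $D'(0)C^a-\bm1_{a=1}$. Moreover, $M$ maps the sequence $(C^b)$ to $((1+m)C^a)$. It follows that the two announced expressions, taken at the states $(0,b)$, solve \eqref{eq:system}. Applying $P$ gives the formulas for all states.

Finally, $D(0)\,(e(0,1)-C)=m\,U_0(0,1)$. By \cref{lem:converge}, all terms of this identity are analytic for $|z|<1/5$. For $0<z<1/5$ the right-hand side is positive, since the iterates of $0$ under $g$ increase to $C$. So $D(0)$ does not vanish on this interval, and it equals $1$ at $z=0$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

\subsection{A periodic function}

Fix $z\in(0,1/5)$, and put $\omega=\log(1/m)$ and $\theta=\log(1+m)/\omega$. Then $1+m=m^{-\theta}$ and $0<\theta<1$. For $\mathrm{Re}\,y>0$, let
\[H(y)=\sum_{h\in\mathbb Z}m^{-\theta h}\big(1-e^{-ym^h}\big),\qquad H_1(y)=yH'(y).\]

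\begin{lemma}\label{lem:H}
For $y>0$ we have $H(y)>0$ and
\[H(y)=\sum_{j\in\mathbb Z}\widehat H_j\,y^{\theta_j},\qquad\text{where }\ \theta_j=\theta+\frac{2\mathrm i\pi j}\omega,\quad \widehat H_j=-\frac{\Gamma(-\theta_j)}\omega.\]
The coefficients $\widehat H_j$ are all non-zero, and decay exponentially in $|j|$.
\end{lemma}

\begin{proof}
The function $y^{-\theta}H(y)$ is a smooth $\omega$-periodic function of $\log y$. Unfolding the sum over $h$, its $j$-th Fourier coefficient is
\[\frac1\omega\int_0^\infty(1-e^{-y})\,y^{-\theta_j-1}\,dy=-\frac{\Gamma(-\theta_j)}\omega.\]
The Gamma function has no zero, and decays exponentially on vertical lines.
\end{proof}

\subsection{Paths starting from a large state}

\begin{proposition}\label{prop:large}
There are smooth real functions $A,c_0,c_1,c_2$ of $z\in(0,1/5)$, with $A,c_0,c_2>0$, such that the following holds. For $a,b\ge0$ with $N=a+b\ge1$, and $y=A\,(b+ma)$,
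\begin{align*}
f(a,b)&=C^N\big(c_0H(y)+\O(N^{\theta/2})\big),\\
f^\circ(a,b)&=C^N\big(c_1H(y)+c_2H_1(y)+\O(N^{\theta/2})\big).
\end{align*}
The errors are uniform in $a,b$, and for $z$ in compact subsets of $(0,1/5)$.
\end{proposition}

\begin{proof}
Let $v$ be complex with $|v|\le1/2$. Then $|v_h|\le C$ for all $h$. Since $g$ is a M\"obius map with fixed points $C$ and $\widetilde C$, and $g'(C)=m$, we have
\[\frac{C-v_h}{\widetilde C-v_h}=m^h\,\frac{C-v}{\widetilde C-v}.\]
Consequently,
\[\frac{v_h}C=1-A(v)\,m^h+\O(m^{2h}),\qquad\text{with }A(v)=\frac{(\widetilde C-C)(C-v)}{C\,(\widetilde C-v)}.\]
As $\widetilde C>C>1$, the real part of $A(v)$ is positive. Also,
\[\frac{A'(0)}{A(0)}=\frac1{\widetilde C}-\frac1C<0.\]
By \eqref{eq:m}, $p_h(v)=m^{-\theta h}\big(p(v)+\O(m^h)\big)$, where $p(v)=\prod_{h\ge0}\kappa(v_h)/(1+m)$ is analytic and $p(0)>0$.

We compare $C^{-N}U_v(a,b)$ with $p(v)H\big(A(v)(b+ma)\big)$ term by term. In both sums, the terms with $m^h>N^{-1/2}$ are $\O(m^{-\theta h})$, and they add up to $\O(N^{\theta/2})$. If $m^h\le N^{-1/2}$, then
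\[C^{-N}v_{h+1}^av_h^b=\exp\big(-A(v)(b+ma)\,m^h\big)+\O(Nm^{2h}).\]
The two terms of index $h$ then differ by $\O(Nm^{(2-\theta)h})$, and these differences also add up to $\O(N^{\theta/2})$. Therefore
\[C^{-N}U_v(a,b)=p(v)\,H\big(A(v)(b+ma)\big)+\O(N^{\theta/2}).\]
This is uniform for $|v|\le1/2$, so by Cauchy's formula it can be differentiated at $v=0$. \cref{th:formula} and \eqref{eq:f} now give the result, with
\[A=A(0),\qquad c_0=\frac{m\,p(0)\,T}{D(0)},\qquad c_2=-\frac{p(0)\,A'(0)}{(1-z)\,A(0)}.\qedhere\]
\end{proof}

\subsection{Extraction of coefficients}

Set $s=1/\gamma$ and $\rho=s(1-s)$. Since $\gamma\ge4$, we have $\rho\le3/16<1/5$. At $z=\rho$,
\[\rho\,C(\rho)=s,\qquad m=(\gamma-1)^{-2},\qquad \omega=2\log(\gamma-1).\]
From now on, $m,\omega,\theta,A,c_i,H,H_1$ are taken at $z=\rho$ unless we say otherwise. This agrees with the notation of the introduction. We also put
\[\lambda=\frac{1-s}s,\qquad\nu=\frac{\rho\,C'(\rho)}{C(\rho)},\qquad\eta=\lambda+1+\nu.\]
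Fix $\varepsilon>0$ with $\rho e^{2\varepsilon}<1/5$, and write $z_{N,x}=\rho\exp(x/\sqrt{N+1})$. By Taylor's formula, there is $\tau>0$ such that, uniformly for $|x|\le2\varepsilon$,
\begin{equation}\label{eq:taylor}
C(z_{N,x})^N=C(\rho)^N\exp\Big(\frac{\nu Nx}{\sqrt{N+1}}+\frac{\tau^2x^2}2+o(1)\Big).
\end{equation}

For a sequence $F=(F_N)_{N\ge0}$ of series, let
\begin{equation}\label{eq:Z}
Z_n[F]=\sum_{k\ge1,\ N\ge0}r_k\binom{k+N-1}N\,[z^{n-k-N}]F_N(z).
\end{equation}
By \cref{prop:encoding}, this counts the pairs of size $n$ when $F_N$ counts the allowed paths with an initial state of size $N$.

\begin{lemma}\label{lem:transfer}
Assume that the $F_N$ have non-negative coefficients and converge at $1/5$. Assume also that, uniformly for $|x|\le\varepsilon$,
\[F_N(z_{N,x})=C(z_{N,x})^N\big(G(N)+o(N^{1+\theta})\big),\]
where $y^{-1-\theta}G(y)$ is a continuous periodic function of $\log y$, possibly zero. Then
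\[\rho^nZ_n[F]=c\,(\lambda/\eta)^{\alpha+1}\,n^\alpha\big(G(n/\eta)+o(n^{1+\theta})\big).\]
The terms of \eqref{eq:Z} with $|N-n/\eta|>n^{2/3}$ or $|k-\lambda N|>n^{2/3}$ contribute $\O(e^{-n^{1/7}})$ to $\rho^nZ_n[F]$.
\end{lemma}

\begin{proof}
Put $\widetilde G(y)=y^{-1-\theta}G(y)$. Let $\xi_N$ be the measure that gives mass
\[(N+1)^{-1-\theta}\,C(\rho)^{-N}\rho^\ell\,[z^\ell]F_N\]
to the point $(\ell-\nu N)/\sqrt{N+1}$, for each $\ell\ge0$. By \eqref{eq:taylor}, its Laplace transform on $[-\varepsilon,\varepsilon]$ is $\widetilde G(N)e^{\tau^2x^2/2}+o(1)$. Hence $\int e^{\varepsilon|t|}\xi_N(dt)$ is bounded. Moreover, $\xi_N-\widetilde G(N)\,\mathcal N(0,\tau^2)$ tends weakly to $0$. To see this, apply the continuity theorem for Laplace transforms along subsequences on which $\widetilde G(N)$ converges.

Let $\bm J_N$ have the law
\[\proba(\bm J_N=k)=\binom{k+N-1}N(1-s)^{k-1}s^{N+1},\qquad k\ge1.\]
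Then $\bm J_N-1$ is a sum of $N+1$ independent geometric variables of mean $\lambda$. Write $t=(k-\lambda N)/\sqrt{N+1}$. The local limit theorem gives a centered Gaussian density $\phi_1$ such that, uniformly in $k$,
\[\sqrt{N+1}\;\proba(\bm J_N=k)=\phi_1(t)+o(1).\]
The left-hand side is also $\O(e^{-\varepsilon'|t|})$ for some $\varepsilon'>0$. This follows by exponential tilting with parameter $\pm\varepsilon'/\sqrt{N+1}$. Indeed, the tilted law is again negative binomial, with point probabilities $\O((N+1)^{-1/2})$.

Let $d=(n-\eta N)/\sqrt{N+1}$. Since $\rho=s(1-s)$ and $\rho\,C(\rho)=s$, the term $(k,N)$ of $\rho^nZ_n[F]$ equals
\[\lambda\;r_ks^k\;(N+1)^{1+\theta}\;\proba(\bm J_N=k)\;\xi_N(\{d-t\}).\]
It vanishes unless $k,N\le n$. If $|N-n/\eta|>n^{2/3}$ or $|k-\lambda N|>n^{2/3}$, then $|t|$ or $|d-t|$ exceeds a constant times $n^{1/6}$. The two exponential bounds then prove the last statement of the lemma.

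In the remaining range, we have uniformly
\[r_ks^k\sim c\,(\lambda n/\eta)^\alpha,\qquad N\sim n/\eta,\qquad\widetilde G(N)=\widetilde G(n/\eta)+o(1).\]
Let $\phi$ be the convolution of $\phi_1$ with $\mathcal N(0,\tau^2)$. The translates of $\phi_1$ are bounded and equicontinuous, so that, uniformly in $d$,
\[\sqrt{N+1}\,\sum_k\proba(\bm J_N=k)\,\xi_N(\{d-t\})=\widetilde G(N)\,\phi(d)+o(1).\]
The left-hand side is $\O(e^{-\min(\varepsilon,\varepsilon')|d|})$. As $N$ varies, $d$ runs over a grid of mesh asymptotic to $\eta/\sqrt{N+1}$. By dominated convergence for Riemann sums, the sum of $\proba(\bm J_N=k)\,\xi_N(\{d-t\})$ over the remaining $(k,N)$ is $\widetilde G(n/\eta)/\eta+o(1)$. The lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Enumeration of regular pairs}

For a non-negative polynomial $q$ on $[0,1]$, we define
\begin{equation}\label{eq:Iq}
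I_q(y)=\int_0^1q(t)\,H\big(y(1-t+mt)\big)\,dt=\sum_{j\in\mathbb Z}\widehat H_j\,\widehat q_j\,y^{\theta_j},
\end{equation}
where $\widehat q_j=\int_0^1q(t)(1-t+mt)^{\theta_j}dt$. We write $I$ for $I_q$ when $q=1$. In that case,
\begin{equation}\label{eq:one}
\widehat1_j=\frac{1-m^{1+\theta}}{(1-m)(1+\theta_j)}\ne0.
\end{equation}
So $y^{-\theta}I(y)$ is a positive $\omega$-periodic function of $\log y$. By \cref{lem:H}, none of its Fourier coefficients vanishes.

For a regular pair, $(a,b)$ denotes its initial state and $N=a+b$. Set
\[y_n=An/\eta,\qquad L_n=c\,(\lambda/\eta)^{\alpha+1}\eta^{-1}\,n^{\alpha+1}\rho^{-n}.\]

\begin{proposition}\label{prop:pairs}
The sum of $q(a/N)$ over the regular pairs of size $n$ is
\[L_n\big(c_0I_q(y_n)+o(n^\theta)\big).\]
The number of regular pairs of size $n$ whose last step starts from an open state is
\[L_n\big(c_1I(y_n)+c_2\,y_nI'(y_n)+o(n^\theta)\big).\]
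For a uniform regular pair of size $n$, we have $N/n\to1/\eta$ and $k/n\to\lambda/\eta$ in probability.
\end{proposition}

\begin{proof}
The first two quantities are $Z_n[F]$ for
\[F_N=\sum_{a=1}^{N-1}q(a/N)\,f(a,N-a)\qquad\text{and}\qquad F_N=\sum_{a=1}^{N-1}f^\circ(a,N-a),\]
respectively. Apply \cref{prop:large} at $z=z_{N,x}$. The parameters $m,\theta,\omega,A,c_i$ differ from their values at $\rho$ by $\O(N^{-1/2})=o(1/\log N)$. By the expansion in \cref{lem:H}, replacing them with their values at $\rho$ changes $c_iH(y)$ and $c_iH_1(y)$ by $o(N^\theta)$.

Now $b+ma=N(1-t+mt)$ with $t=a/N$, so the sums over $a$ are Riemann sums. The hypothesis of \cref{lem:transfer} thus holds with
\[G(N)=c_0\,N\,I_q(AN)\qquad\text{and}\qquad G(N)=N\big(c_1I(AN)+c_2\,AN\,I'(AN)\big),\]
respectively. That lemma gives all three statements.
\end{proof}

In particular, the number of regular pairs of size $n$ is of order $n^{\alpha+1+\theta}\rho^{-n}$. We call a family \emph{negligible} if its number of elements of size $n$ is $o(n^{\alpha+1+\theta}\rho^{-n})$.

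\begin{lemma}\label{lem:negligible}
The following families are negligible:
\begin{enumerate}
\item the class $\TTT$;
\item the pairs that are not regular;
\item the regular pairs such that $\pi(k)$ lies between the layers of $\Wait_k$;
\item the regular pairs such that the last entry of $\pi$ belongs to $\Wait_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \cref{lem:converge} and $1/\rho>5$.

In families (2) and (3), the pattern of the first $k$ entries and the set of values of $\Wait_k$ determine the initial state. Each family therefore has at most $Z_n[F]$ elements of size $n$, where
\[[z^\ell]F_N=\max_{a+b=N}\,[z^\ell]f(a,b).\]
\cref{prop:large} at $z_{N,\pm2\varepsilon}$, together with \eqref{eq:taylor}, gives
\[\rho^\ell\,[z^\ell]F_N=\O\Big(C(\rho)^N(N+1)^\theta\,e^{-2\varepsilon|\ell-\nu N|/\sqrt{N+1}}\Big).\]
Summing over $\ell$, we get $F_N(z_{N,x})=\O\big(C(z_{N,x})^NN^{\theta+1/2}\big)$ for $|x|\le\varepsilon$. So \cref{lem:transfer} applies with $G=0$.

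In family (4), no third layer is ever created, and the path ends when the second layer is exhausted. By \cref{lem:pieces}, the series of such paths from $(a,b)$ is $\kappa(0)\,g(g(0))^a\,g(0)^b$. We have $g(0)<g(g(0))<C$ on $(0,1/5)$. Hence the sum of these series over $a+b=N$ is $o(C^N)$, uniformly on compact subsets of this interval. \cref{lem:transfer} applies again with $G=0$.
\end{proof}

\subsection{Proof of \cref{th:count}}

By \cref{lem:regular} and items (1)--(3) of \cref{lem:negligible}, the map $(\pi,k)\mapsto\pi$ is a bijection from regular pairs to $\KKK$, once negligible families have been removed on both sides. \cref{prop:pairs} with $q=1$ then yields
\[|\KKK_n|\sim c_0\,L_n\,I(y_n).\]
We have $1/\rho=\gamma^2/(\gamma-1)$. Also, $n^{-\theta}I(y_n)$ is a positive, non-constant, continuous $\omega$-periodic function of $\log n$. This proves the theorem. \qed

\medskip

The same argument shows that the law of $\bm\sigma_n$ is at total variation distance $o(1)$ from that of the permutation of a uniform regular pair of size $n$. We use this in the next two proofs. We also use that a non-constant continuous periodic function of $\log n$ has no limit along the integers, since $\log(n+1)-\log n\to0$.

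\subsection{Proof of \cref{th:logic}}

Combining \cref{lem:last}, item (4) of \cref{lem:negligible} and \cref{prop:pairs}, we obtain
\[\proba(\bm\sigma_n\text{ satisfies }\varphi)=1-\frac{c_1}{c_0}-\frac{c_2}{c_0}\cdot\frac{y_nI'(y_n)}{I(y_n)}+o(1).\]
The function $yI'(y)/I(y)$ is continuous and $\omega$-periodic in $\log y$. If it were constant, $I$ would be a multiple of a power of $y$. This is impossible, since no coefficient in the expansion \eqref{eq:Iq} of $I$ vanishes. As $c_2>0$, the theorem follows. \qed

\subsection{Proof of \cref{th:permuton}}

A permuton is a probability measure on $[0,1]^2$ with uniform marginals, and permutons are equipped with the weak topology. The permuton $\mu_\pi$ of a permutation of size $n$ spreads mass $1/n$ uniformly on each square $[\frac{i-1}n,\frac in]\times[\frac{\pi(i)-1}n,\frac{\pi(i)}n]$.

Consider the rectangle $Q=[\lambda/\eta,1]\times[0,(\lambda+1)/\eta]$. For a permuton $\mu$, let
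\[\Lambda(\mu)=(\mu\otimes\mu)\big\{\big((x,y),(x',y')\big)\in Q^2:\ x<x',\ y<y'\big\}.\]
The boundary of this set is $\mu\otimes\mu$-null, because the marginals of $\mu$ are uniform. So $\Lambda$ is bounded and continuous, and it suffices to show that $\esper[\Lambda(\mu_{\bm\sigma_n})]$ has no limit.

Let $(\pi,k)$ be a regular pair of size $n$. The squares of $\mu_\pi$ inside $[k/n,1]\times[0,(k+N)/n]$ are exactly those of the entries of $\Wait_k$. These entries have $ab$ non-inversions. Using again that the marginals are uniform, we get
\[\Lambda(\mu_\pi)=\frac{ab}{n^2}+\O\Big(\frac1n+\Big|\frac kn-\frac\lambda\eta\Big|+\Big|\frac Nn-\frac1\eta\Big|\Big).\]
With $q(t)=t(1-t)$, we have $ab=N^2q(a/N)$. \cref{prop:pairs} thus gives
\[\esper\big[\Lambda(\mu_{\bm\sigma_n})\big]=\frac1{\eta^2}\,\frac{I_q(y_n)}{I(y_n)}+o(1).\]

The quotient $I_q/I$ is a positive, continuous, $\omega$-periodic function of $\log y$. Suppose that it equals a constant $\beta>0$. Since the $\widehat H_j$ are non-zero, \eqref{eq:Iq} implies $\widehat q_j=\beta\,\widehat1_j$ for all $j$. By \eqref{eq:one}, the right-hand side has order exactly $1/|j|$ as $|j|\to\infty$. But $q(0)=q(1)=0$, so two integrations by parts give $\widehat q_j=\O(j^{-2})$. This contradiction shows that $I_q/I$ is not constant, and completes the proof. \qed

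\begin{thebibliography}{99}

\bibitem{ABF} M. Albert, M. Bouvel, V. F\'eray. Two first-order logics of permutations. \emph{J. Combin. Theory Ser. A} 171, 2020.

\bibitem{ABFN} M. Albert, M. Bouvel, V. F\'eray, M. Noy. A logical limit law for 231-avoiding permutations. Preprint, 2022.

\bibitem{AHPSV} M. Albert, C. Homberger, J. Pantone, N. Shar, V. Vatter. Generating permutations with restricted containers. \emph{J. Combin. Theory Ser. A} 157, 2018.

\bibitem{Atkinson} M. D. Atkinson. Restricted permutations. \emph{Discrete Math.} 195, 1999.

\bibitem{Cographs} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, M. Maazoun, A. Pierrot. Random cographs: Brownian graphon limit and asymptotic degree distribution. arXiv:1907.08517.

\bibitem{Universal} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, M. Maazoun, A. Pierrot. Universal limits of substitution-closed permutation classes. arXiv:1706.08333.

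\bibitem{Specification} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, M. Maazoun, A. Pierrot. Scaling limits of permutation classes with a finite specification: a dichotomy. arXiv:1903.07522.

\bibitem{Separable} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, A. Pierrot. The Brownian limit of separable permutations. \emph{Ann. Probab.} 46, 2018.

\bibitem{BFW} J. Borga, V. F\'eray, P. Winkler. Permutons. arXiv:2611.12104.

\bibitem{BK} S. Braunfeld, M. Kukla. Logical limit laws for layered permutations and related structures. \emph{Enumer. Comb. Appl.} 2, 2022.

\bibitem{BKR} N. G. de Bruijn, D. E. Knuth, S. O. Rice. The average height of planted plane trees. In \emph{Graph Theory and Computing}, Academic Press, 1972.

\bibitem{ESS} B. Eisenberg, G. Stengle, G. Strang. The asymptotic probability of a tie for first place. \emph{Ann. Appl. Probab.} 3, 1993.

\bibitem{FGD} P. Flajolet, X. Gourdon, P. Dumas. Mellin transforms and asymptotics: harmonic sums. \emph{Theoret. Comput. Sci.} 144, 1995.

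\bibitem{FoyWoods} J. Foy, A. R. Woods. Probabilities of sentences about two linear orderings. In \emph{Feasible Mathematics}, Birkh\"auser, 1990.

\bibitem{GP} S. Garrabrant, I. Pak. Permutation patterns are hard to count. In \emph{Proceedings of SODA}, 2016.

\bibitem{HKMRS} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath, R. M. Sampaio. Limits of permutation sequences. \emph{J. Combin. Theory Ser. B} 103, 2013.

\bibitem{MR} K. Markstr\"om, E. R\"aty. Logical isomorphism and logical limit laws for small permutation classes and regular languages. arXiv:2610.22218.

\bibitem{Ozdemir} A. \"Ozdemir. First-order convergence for 321-avoiding permutations. Preprint, 2023.

\bibitem{Vatter} V. Vatter. An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting. arXiv:2602.16355.

\end{thebibliography}

\end{document}
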